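# A short proof that compact fine log complex spaces have semi-universal deformations

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a direct proof of Caputo's theorem that compact fine log complex spaces, and morphisms between them, have semi-universal deformations. The proof uses no Banach analytic spaces. It does not assume the theorem of Douady and Grauert, which it reproves as the case of the trivial log structure.

## 1. Introduction

Let $(X,M_X)$ be a compact complex space with a fine log structure. A *deformation* over a germ $T=(T,0)$ is a fine log complex space, proper and flat over $T$, whose central fibre is identified with $(X,M_X)$. The base has the trivial log structure, and isomorphisms respect the identification.

A deformation $\eta$ over $R$ is *versal* if it has the following property. Given a deformation $\xi$ over $T$, a closed subgerm $T'\subset T$, a map $h':T'\to R$ and an isomorphism $\xi|_{T'}\cong h'^*\eta$, both the map and the isomorphism extend over $T$. It is *semi-universal* if, in addition, the Kodaira–Spencer map from $T_0R$ to the isomorphism classes of deformations over the double point is bijective. A deformation of a morphism consists of deformations of its source and target and a morphism between them extending the given one.

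**Theorem A.** *Every compact fine log complex space has a semi-universal deformation.*

**Theorem B.** *Every morphism of compact fine log complex spaces has a semi-universal deformation. If the morphism is log flat or log smooth, so is the deformation near the base point.*

**Previous work.** Without log structures, Theorem A is due to Douady [D2] and Grauert [Gr]. Other treatments are by Palamodov [Pa], Forster–Knorr [FK] and Stieber [St]. For morphisms see Flenner [F1].

Theorems A and B are due to Caputo [Ca], whose proof is the only one I know. It uses Douady's Banach analytic spaces of cuirasses and puzzles and Pourcin's spaces of morphisms [Po]. It adds log charts compatible on double and triple overlaps, obtained from a triangulation, and then applies Douady's finite-dimensional reduction. It assumes that $\overline M_X^{\rm gp}$ is torsion free [Ca, §1.1].

**What is new.** The proof below needs none of these constructions and no torsion hypothesis. It has three ingredients.

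1. A *frame* is a lift of finitely many local sections of $M_X$. It supplies local embeddings and log charts at once. We record only the equations of these embeddings, so there are no transition maps or cocycle conditions to parametrize.
2. In place of a universal infinite-dimensional family, we consider all framed deformations simultaneously. We keep the sections that are given by one formula on all of them.
3. One equation on frames, solved by the implicit function theorem, makes the parameters finite-dimensional. The sheaves in item 2 are then already the versal family.

The idea of obtaining finite dimension from a compact fixed-point equation is Douady's [D2]. Proposition 4 is modelled on his theory of anaflat sheaves [D1] and uses Cartan's gluing method [C].

## 2. Preliminaries

### 2.1. Tools

A *polycylinder* $K\subset\mathbb C^n$ is a product of compact convex subsets of $\mathbb C$. Sections over $K$ are germs of sections near $K$. If the interior $K^\circ$ is nonempty, $B(K)$ denotes the Banach algebra of functions continuous on $K$ and holomorphic on $K^\circ$. Functions holomorphic near $K$ are dense in it.

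A *model* is a closed embedding $x^0:U\to D$, with $U\subset X$ and $D\subset\mathbb C^n$ open, together with a resolution
$$0\to\mathcal O_D^{b_s}\xrightarrow{d_s^0}\cdots\to\mathcal O_D^{b_1}\xrightarrow{d_1^0}\mathcal O_D\xrightarrow{d_0^0}\mathcal O_U\to0 .$$
Every local embedding has such a resolution after shrinking. We regard sheaves on $U$ as sheaves on $D$, and use the same name for a subset of $D$ and its trace on $U$.

Besides textbook facts on flatness and log charts, we use the following.

* **Cartan B.** Coherent sheaves are acyclic on Stein compact sets. The sheaf of holomorphic functions with values in a Banach space is acyclic on polycylinders (by the Dolbeault–Grothendieck lemma; see also [Bu]).
* **Privileged neighbourhoods** [D1, §7, Théorème 1]. In a model, every point of $D$ has a neighbourhood basis of *privileged* polycylinders $K$. This means that the complex $(B(K)^{b_\bullet},d^0)$ is exact in positive degrees and has closed, complemented kernels and images.
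* The implicit function theorem in Banach spaces, Montel's theorem, and the fact that $1-C$ is Fredholm when $C$ is compact.

Let $T\subset\mathbb C^l$ be a germ with maximal ideal $\mathfrak m$, and let $W$ be a Banach space. A *map* $T\to W$ is a holomorphic germ $(\mathbb C^l,0)\to W$. Two maps are identified if they agree in $W\otimes\mathcal O_T/\mathfrak m^k$ for all $k$. By Krull's intersection theorem this is the usual notion when $\dim W<\infty$, and a map $T\to B(K)$ defines a function on $K^\circ\times T$. A map is *pointed* if it sends $0$ to $0$.

### 2.2. Deformations as sheaves on $X$

We write monoid sheaves multiplicatively, $\alpha$ for the structure map, and $\overline M=M/\mathcal O^\times$. Restricting the sheaves of a deformation to $X$ gives a pair $(\mathcal O,M)$, mapping to $(\mathcal O_X,M_X)$, such that:

* **(D1)** $\mathcal O$ is a sheaf of $\mathcal O_T$-algebras that comes locally from a flat deformation of an open subset of $X$.
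* **(D2)** $M$ is an integral log structure on $(X,\mathcal O)$, and $\overline M\to\overline M_X$ is bijective.

By (D2), the lifts to $M$ of a section of $M_X$ form a torsor under $1+\ker(\mathcal O\to\mathcal O_X)$. Also, any lift $P\to M$ of a fine chart of $M_X$ is a chart, since being a chart is a condition on $P\to\overline M$.

Suppose finitely many sections $\mu_a$ $(a\in A)$ generate $\overline M_{X,y}$. Put
$$P=\{p\in\mathbb Z^A:\mu^p\in M_{X,y}\}.\tag{1}$$
Then $P$ is fine and $p\mapsto\mu^p$ is a chart near $y$ [Ka, Lemma 2.10]. Indeed, its associated log structure has the correct stalk at $y$. So *arbitrary* lifts $m_a$ of the $\mu_a$ give a chart $p\mapsto m^p$ of $M$ on the same neighbourhood.

**Lemma 1.** *Every pair satisfying (D1) and (D2) comes from a deformation. Morphisms of pairs extend uniquely to germs of morphisms along $X$.*

*Proof.* Lifting charts shows that the pair comes locally from flat fine log spaces $Y_i$ over $T$. A morphism is given locally by the images of finitely many coordinates and chart generators, subject to finitely many relations. It therefore extends uniquely as a germ near each point, and hence near each compact subset of $X$.

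It remains to glue. Choose finitely many open $Y_i'\Subset Y_i$ whose central fibres cover $X$, and put $C_i=\overline{Y_i'}\cap X$. We have transition isomorphisms near $C_i\cap C_j$, satisfying the cocycle identity near $C_i\cap C_j\cap C_k$. Take their graphs over small compact neighbourhoods of $C_i\cap C_j$ and intersect them with $\overline{Y_i'}\times\overline{Y_j'}$.

These graphs, and the sets of composable pairs, are compact. After shrinking $T$ they lie arbitrarily close to their central fibres $C_i\cap C_j$ and $C_i\cap C_j\cap C_k$. They then define a closed equivalence relation on $\coprod Y_i'$ consisting of isomorphisms between open sets. The quotient is Hausdorff and flat, with central fibre $X$. As $X$ is compact, a neighbourhood of it is proper over a neighbourhood of $0$. ∎

### 2.3. Division

Let $K$ be a polycylinder in a model, and let $x\in\mathcal O(K)^n$ lift $x^0$ to a deformation over $T$. Substituting $x$ gives a surjection $d_0:\mathcal O_{D\times T}\to\mathcal O$ along $K$. Flatness gives:

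**(F)** *Any lifts $d_1,\dots,d_i$ of $d_1^0,\dots,d_i^0$ $(i\ge0)$ that form a complex with $d_0$ extend to a resolution lifting $d^0$ near $K$.*

Indeed, by induction $\ker d_j$ is $T$-flat with central fibre $\ker d_j^0$. Generators of the latter lift by Cartan B, and any lifts generate by Nakayama's lemma.

Now let $K$ be privileged and put $\delta=d_i^0$, where $i\ge1$. Choose a bounded operator $h$ with $\delta h\delta=\delta$. Then $E=\ker(\delta h)$ is a complement to $\operatorname{im}\delta$. For a matrix $d$ over $B(K)$ close to $\delta$ and for $F\in B(K)^{b_{i-1}}$, put $F'=(1+(d-\delta)h)^{-1}F$. Then
$$F=dQ+r,\qquad Q=hF',\qquad r=(1-\delta h)F'\in E.\tag{2}$$
Both $Q$ and $r$ are holomorphic in $(d,F)$ and linear in $F$.

**Lemma 2.** *Let $d_\bullet$ be a lifted resolution over $T$. If $Y:T\to B(K)^{b_i}$ and $d_iY$ takes values in $E$, then $d_iY=0$.*

*Proof.* Suppose $Y\equiv0\bmod\mathfrak m^k$, as holds for $k=0$. Modulo $\mathfrak m^{k+1}$ we have $d_iY\equiv\delta Y$, with coefficients in $E\cap\operatorname{im}\delta=0$. So $Y\equiv d^0_{i+1}Y'\bmod\mathfrak m^{k+1}$ for some $Y'\equiv0\bmod\mathfrak m^k$. Replacing $Y$ by $Y-d_{i+1}Y'$ leaves $d_iY$ unchanged and raises $k$. ∎

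For $i=1$, fix $h$ and write $E_K$ for $E$. Given $f\in\mathcal O(K)$, write $f=d_0F$ and divide $F$ by $d_1$. The *remainder*
$$[f]_x:T\to E_K$$
is independent of $F$ and $d_1$, by Lemma 2 and Cartan B. It is $\mathcal O_T$-linear in $f$, commutes with base change, and represents $f$ on $K^\circ$.

## 3. Regular functions

A *system* is a nonempty family of deformations $\xi=(T_\xi,\mathcal O_\xi,M_\xi)$ with pointed maps $w_\xi:T_\xi\to W$ to one Banach space. When we form a system from "all" objects of some kind, we take one from each isomorphism class.

Let $\mathcal H$ be the sheaf on $\mathbb C^n$ of germs along $\mathbb C^n\times0$ of holomorphic functions on $\mathbb C^n\times W$. Put $F^0=F(\cdot,0)$. If $x=(x_\xi)$ is a family of lifts of one local embedding of $X$, write $F(x,w)$ for the family $(F(x_\xi,w_\xi))_\xi$.

A *regular structure* is a subsheaf $\mathcal A\subset\prod_\xi\mathcal O_\xi$ such that near each $y\in X$ there is such an $x$ satisfying:

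* **(R1)** $\mathcal A_y$ consists of the germs $F(x,w)$.
* **(R2)** If an element of $\mathcal A_y$ restricts to zero on $X$, it can be written in this way with $F^0=0$.

Sections of $\mathcal A$ are called *regular*. Given (R1), condition (R2) says that the equations $d_1^0$ of $X$ have a lift $d_1$ over $\mathcal H$ with $d_1(x,w)=0$. For one direction, apply (R2) to $d_1^0(x)$. For the other, if $F^0=d_1^0e$, replace $F$ by $F-d_1e$.

The stalks of $\mathcal A$ are local rings. With $\mathcal J=\ker(\mathcal A\to\mathcal O_X)$, the exponential is an isomorphism $\mathcal J\cong1+\mathcal J$.

**Lemma 3.** *(R1) and (R2) hold for every regular tuple $x'$ whose restriction embeds $X$ near $y$.*

*Proof.* Each $F(x',w)$ is regular. On $X$ we have $x=\psi(x')$ for some holomorphic $\psi$. By (R2), $x-F(x,w)=\psi(x')$ with $F^0=0$. The implicit function theorem solves this for $x$ as a function of $(x',w)$. Substitute this into (R1) and (R2). ∎

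The next proposition is the analytic core of the paper.

**Proposition 4.** *Let $\mathcal A$ be a regular structure and $K$ a polycylinder in a model.*

*(a) The map $\mathcal A(K)\to\mathcal O_X(K)$ is onto, and $H^1(K,1+\mathcal J)=0$.*

*(b) Suppose $K$ is privileged, $x\in\mathcal A(K)^n$ lifts $x^0$, and $f\in\mathcal A(K)$. Then there is a holomorphic germ $\Psi:(W,0)\to E_K$, with compact derivative at $0$, such that $[f_\xi]_{x_\xi}=\Psi(w_\xi)$ for all $\xi$.*

*Proof.* **Step 1: the ambient sheaf.** Let $\mathcal N\subset\mathcal H$ consist of the functions that vanish on every $D\times T_\xi$, and put $\mathcal B=\mathcal H/\mathcal N$.

Let $H_\rho$ be the Banach space of bounded holomorphic functions on the $\rho$-ball of $W$. Let $N_\rho$ be the subspace of those killed by every $w_\xi^*$. It is closed, being defined by continuous conditions on jets. By Krull's theorem, membership of $\mathcal N$ can be tested one point of $D$ at a time. Hence
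$$\mathcal H=\varinjlim_{\rho\to0}\mathcal O_D(H_\rho),\qquad\mathcal N=\varinjlim_{\rho\to0}\mathcal O_D(N_\rho).\tag{3}$$
Cohomology on compact sets commutes with direct limits. So $\mathcal H$, $\mathcal N$ and $\mathcal B$ are acyclic on polycylinders, and $\mathcal H(K)\to\mathcal B(K)$ is onto.

A *presentation* near $K$ consists of a regular lift $x$ of $x^0$ and a complex
$$0\to\mathcal B^{b_s}\xrightarrow{d_s}\cdots\xrightarrow{d_1}\mathcal B\xrightarrow{d_0}\mathcal A\to0,\qquad d_0F=F(x,w),$$
that lifts $d^0$.

**Step 2: presentations are exact and exist locally.** The map $d_0$ is onto by Lemma 3. Suppose lifts $d_0,\dots,d_i$ form a complex near a point, where $i\ge1$, and let $d_{i-1}F=0$. Represent $F$ and $d_i$ over $\mathcal H$. On a small privileged neighbourhood, apply (2) for each small $w$. By (F), Cartan B and Lemma 2, the remainder vanishes on every $T_\xi$. Thus $F=d_iQ$ over $\mathcal B$ near the point, with $Q^0=0$ if $F^0=0$. This proves exactness.

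For local existence, Lemma 3 provides $x$ and $d_1$. Given $d_i$, apply the preceding argument to $F=d_id_{i+1}^0$ and put $d_{i+1}=d_{i+1}^0-Q$. Near points outside $X$, take $d=d^0$.

**Step 3: a presentation near $K$ implies (a) and (b).** A presentation is a finite resolution by acyclic sheaves. So $\mathcal A$ is acyclic on $K$, and the sequence of sections over $K$ is exact. Since $\mathcal O_D(K)\to\mathcal O_X(K)$ is onto, (a) follows.

Moreover:

**(∗)** In solving $d_iQ=F$ over $K$, we may prescribe for $Q^0$ any solution on the central fibre.

Indeed, two central solutions differ by some $d^0_{i+1}e$, and we can correct $Q$ by $d_{i+1}e$.

Call $\phi\in\mathcal H^n$ a *coordinate change* if $\phi^0=\mathrm{id}$. Coordinate changes form a sheaf of groups under composition, and they act on $\mathcal B$. By (∗), every regular lift of $x^0$ near $K$ arises from the given one by a coordinate change. So it too belongs to a presentation.

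In (b) we may therefore write $f=F(x,w)$ and choose equations $d_1$ for $x$, with $F$ and $d_1$ over $\mathcal H(K)$. The map $w\mapsto(d_1,F)\in B(K)^{b_1+1}$ factors through the bounded holomorphic functions on a neighbourhood of $K$. Its derivative is compact by Montel's theorem. Composing it with the remainder in (2) gives $\Psi$.

**Step 4: Cartan's lemma.** Cut $K$ into halves $K'$ and $K''$ by a real coordinate hyperplane, say $\operatorname{Re}x_1=0$. Let $g$, defined near $K'\cap K''$, be either a coordinate change or a square matrix over $\mathcal H$ with $g^0=1$. We claim that
$$gg'=g''$$
for some $g'$ and $g''$ of the same kind, defined near $K'$ and $K''$.

Take a small product neighbourhood $\Omega$ of $K$ and a small $\varepsilon>0$. Put $\Omega'=\Omega\cap\{\operatorname{Re}x_1<\varepsilon\}$ and $\Omega''=\Omega\cap\{\operatorname{Re}x_1>-\varepsilon\}$, so that $g$ is defined near the closure of $\Omega'\cap\Omega''$. Write $g'=\mathrm{id}+u'$ and $g''=\mathrm{id}+u''$, with $u'$ and $u''$ bounded and holomorphic on $\Omega'$ and $\Omega''$. The equation is holomorphic in $(u',u'',w)$, and at $w=0$ it reads $u'-u''=0$.

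The operator $(u',u'')\mapsto u'-u''$ has the bounded right inverse
$$u\mapsto\big(\chi u-v,\ (\chi-1)u-v\big).$$
Here $\chi(\operatorname{Re}x_1)$ is a smooth cutoff that rises from $0$ to $1$ strictly inside the strip, and $v$ is the Cauchy transform in $x_1$ of $u\,\partial\chi/\partial\bar x_1$. The implicit function theorem proves the claim.

**Step 5: gluing.** Suppose $K'$ and $K''$ have presentations $(x',d')$ and $(x'',d'')$. By Step 3, $x''=g(x')$ near $K'\cap K''$ for a coordinate change $g$. By Step 4, $g'^{-1}(x')=g''^{-1}(x'')$. So we may assume $x'=x''$ there.

Starting from $g_0=1$, property (∗) gives matrices $g_i$ near $K'\cap K''$ with $g_i^0=1$ and $g_{i-1}d_i'=d_i''g_i$. Split them by Step 4, taking $g_0'=g_0''=1$. Then
$$(g'_{i-1})^{-1}d_i'g_i'=(g''_{i-1})^{-1}d_i''g_i'',$$
so these matrices glue to a presentation near $K$.

If $K$ had no presentation, repeated bisection would therefore give polycylinders without presentations shrinking to a point. This contradicts Step 2. ∎

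## 4. Frames

Choose a finite set $A$. For each $a\in A$ choose a privileged polycylinder $K_a$ in a model, a section $\mu_a\in M_X(K_a)$, and a compact set $C_a\subset K_a^\circ\cap X$. With $A(y)=\{a:y\in C_a\}$, we require for every $y\in X$:

> The $\mu_a$ with $a\in A(y)$ generate $\overline M_{X,y}$, and their images $\alpha(\mu_a)$ embed $X$ near $y$.

Locally, one can take generators of a chart together with nowhere vanishing coordinates. So such a choice exists by compactness.

For $y\in X$, form the chart (1) from the $\mu_a$ with $a\in A(y)$. Choose finitely many generators $p$ of its monoid, including the standard basis vectors. The functions $\alpha(\mu^p)$ define a model on a neighbourhood $U$ of $y$. Take $U$ inside the domain of the chart, inside $K_a^\circ$ for $a\in A(y)$, and disjoint from the other $C_a$. Choose a privileged neighbourhood $L$ of $y$ in this model.

Finitely many of the interiors $L^\circ$ cover $X$. Denote the corresponding data by $y_j,P_j,U_j,L_j$, and the equations of the model by $e_j$. Note that $A(y)\subset A(y_j)$ for $y\in U_j$.

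A *frame* of a deformation is a tuple $m$ of lifts $m_a\in M(K_a^\circ)$ of the $\mu_a$. It gives coordinates $x_j=(\alpha(m^p))_p$ on $U_j$. Its *parameter* is the pointed map
$$z=(z_j):T\to Z,\qquad z_j=[e_j(x_j)]_{x_j},$$
where $Z$ is the appropriate finite product of the spaces $E_{L_j}$. The parameter commutes with base change.

Consider any system of framed deformations with $w=(z,c)$, where $c$ is an optional extra parameter. On $L_j^\circ$, define subsheaves of $\prod\mathcal O_\xi$ and $\prod M_\xi$ by the local formulas
$$\mathcal A=\{F(x_j,w)\},\qquad\mathcal M=\{u\,m^p:u\in\mathcal A^\times,\ p\in P_j\}.\tag{4}$$

**Lemma 5.** *These definitions agree on overlaps. The sheaf $\mathcal A$ is a regular structure, and $\mathcal M$ satisfies (D2) over $\mathcal A$.*

*Proof.* On $L_j^\circ$ we have $e_j(x_j)-z_j(x_j)=0$, and evaluation of $z_j$ is holomorphic on $L_j^\circ\times Z$. So the equations lift, and (R2) holds. By Lemma 3, $\mathcal A_y$ consists of the functions of $w$ and the $\alpha(m_a)$ with $a\in A(y)$. This description does not involve $j$.

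Every $\alpha(m^p)$ is regular, so $\mathcal M$ is an integral log structure on $L_j^\circ$. Suppose $p,q\in P_j$ have the same image in $\overline M_{X,y}$. By the chart property, $p+p'=q+q'$ for some $p',q'\in P_j$ such that $\mu^{p'}$ and $\mu^{q'}$ are units at $y$. Then
$$m^p/m^q=\alpha(m^{q'})/\alpha(m^{p'})$$
is a regular unit. Hence $\overline{\mathcal M}_y=\overline M_{X,y}$. In particular $\mathcal M_y$ is generated by $\mathcal A_y^\times$ and the $m_a$ with $a\in A(y)$, independently of $j$. ∎

Apply this to the system of all framed deformations, with $w=z$. The lifts of $\mu_a$ to $\mathcal M$ form a $(1+\mathcal J)$-torsor. By Proposition 4(a) we can fix a lift
$$\Phi_a\in\mathcal M(K_a).$$
Thus every frame $m$ determines a new frame $\Phi(m)$ of the same deformation, defined near the compact sets $K_a$. Locally $\Phi(m)$ is given by fixed formulas (4), so it commutes with isomorphisms and base change.

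## 5. Balanced frames

We now solve $m=\Phi(m)$ up to a finite-dimensional correction. Put $G=\prod_aE_{K_a}$.

Fix a deformation $\xi$ over $T\subset\mathbb C^l$. Consider the system of pull-backs $t^*\xi$, indexed by all pointed maps $w=(t,\gamma)$ from germs to $T\times G$. The functions of $w$ and of local coordinates on $\xi$ form a regular structure $\mathcal A^\xi$; condition (R2) follows from (F). By Proposition 4(a), the coordinates of the model of $K_a$ have a lift $\zeta_a$ to $\mathcal O_\xi(K_a)$. In this section $[\,\cdot\,]$ denotes the tuple of remainders with respect to the $\zeta_a$.

Suppose $m$ is a frame of $\xi$ defined near the $K_a$. Then
$$e^\gamma m:=\big(e^{\gamma_a(\zeta_a)}m_a\big)_a$$
is a frame of $t^*\xi$. Its coordinates $x_j$ lie in $\mathcal A^\xi(L_j)$. By Proposition 4(b), its parameter is a holomorphic function of $(t,\gamma)$. Substituting this in the local formulas for $\Phi$ shows that $\Phi_a(e^\gamma m)/m_a$ lies in $\mathcal A^\xi(K_a)$. It restricts to $1$ on $X$. Applying Proposition 4(b) again gives
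$$\big[\log(\Phi(e^\gamma m)/m)\big]=\Gamma(t,\gamma),$$
where $\Gamma$ is holomorphic, $\Gamma(0,0)=0$, and $C=\partial_\gamma\Gamma(0,0):G\to G$ is compact.

The operator $C$ is independent of $\xi$, $\zeta$ and $m$. Indeed, $Cv$ is computed on the trivial deformation over $\mathbb C[\epsilon]/(\epsilon^2)$ with the frame $e^{\epsilon v}\mu$.

The image of $1-C$ is closed and has finite codimension. By density we can fix $\nu_1,\dots,\nu_k\in\prod_a\mathcal O_X(K_a)$ whose remainders span a complement. By Proposition 4(a), lift them to $N_i\in\prod_a\mathcal A(K_a)$ in the system of all framed deformations. As with $\Phi$, we write $N_i(m)$ for the value on a frame $m$.

A *balanced frame* is a frame $m$ together with a pointed map $c:T\to\mathbb C^k$ such that, on the sets $K_a^\circ$,
$$m=\exp\Big(\sum_ic_iN_i(m)\Big)\,\Phi(m).\tag{5}$$
Over the reduced point, $(\mu,0)$ is balanced.

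**Lemma 6.** *For every closed subgerm $T'\subset T$, each balanced frame $(m',c')$ of $\xi|_{T'}$ extends to a balanced frame of $\xi$.*

*Proof.* The right side of (5) extends $m'$ to neighbourhoods of the $K_a$. Let $I$ be the ideal of $T'$. The lifts to $\xi$ of each extended section form a torsor under $1+I\mathcal O_\xi\cong I\mathcal O_\xi$. By Cartan B in the embeddings $\zeta_a$, a lift $m$ exists near the $K_a$.

As above, $[N_i(e^\gamma m)]=\Gamma_i(t,\gamma)$ is holomorphic, with $\Gamma_i(0,0)=[\nu_i]$. The pair $(e^\gamma m,c)$ is balanced whenever
$$\gamma-\Gamma(t,\gamma)-\sum_ic_i\Gamma_i(t,\gamma)=0.$$
Over $T'$ this equation has the solution $(\gamma,c)=(0,c')$. Its derivative in $(\gamma,c)$ at the origin is
$$(\gamma,c)\mapsto(1-C)\gamma-\sum_ic_i[\nu_i],$$
which is onto with finite-dimensional kernel. By the implicit function theorem, the solutions form a finite-dimensional manifold submersive over $\mathbb C^l$. So the solution over $T'$ extends over $T$. ∎

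## 6. Proof of Theorem A

Take the system of all deformations with a balanced frame, with $w=(z,c)\in W=Z\times\mathbb C^k$. Let $(\mathcal A,\mathcal M)$ be its sheaves from Lemma 5.

**The base.** By (5), $m_a$ is a section of $\mathcal M$ on all of $K_a^\circ$. For $p\in P_j$, the section $m^p$ of $\mathcal M^{\rm gp}$ on $U_j$ has its class in $\overline M_X$, so it lies in $\mathcal M$. Thus $x_j$ is regular on a neighbourhood of $L_j$, and not only on $L_j^\circ$. Proposition 4(b), applied to the definition of $z$, gives
$$z_\xi=\Psi(z_\xi,c_\xi)\quad\text{for all }\xi,$$
where $\Psi$ has compact derivative at $0$.

The map $(z,c)\mapsto z-\Psi(z,c)$ therefore has Fredholm derivative. Compose it with a projection onto the image of that derivative. The zero set of the resulting submersion is a finite-dimensional manifold germ $Y\subset W$, and every $w_\xi$ factors through it. Define $R\subset Y$ by the ideal
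$$\bigcap_\xi\ker\big(w_\xi^*:\mathcal O_{Y,0}\to\mathcal O_{T_\xi,0}\big).$$
A function vanishes on $R$ exactly when it vanishes on every $T_\xi$. Applying linear functionals shows that the same holds for Banach-valued maps.

**The family.** By (3), $\mathcal B$ is now the restriction of $\mathcal O_{D\times R}$ to $D$. A presentation identifies $\mathcal A$ with the structure sheaf, along $X$, of $\{d_1=0\}\subset D\times R$. This space is flat over $R$, because its resolution $d$ restricts to the resolution $d^0$. By Lemmas 5 and 1, $(\mathcal A,\mathcal M)$ is a deformation $\eta$ over $R$.

Projection to the factor $\xi$ gives an isomorphism
$$w_\xi^*\eta\cong\xi.\tag{6}$$
For the structure sheaves this follows from (F), and for the log structures from (D2).

The sections $m_a\in\mathcal M(K_a^\circ)$ and the function $c$ form a balanced frame of $\eta$ whose map $w$ is the inclusion $R\subset W$. Indeed, these assertions hold after pull-back to every $T_\xi$.

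**Versality.** Let $\xi$, $T'\subset T$, $h':T'\to R$ and an isomorphism $\xi|_{T'}\cong h'^*\eta$ be given. Pulling back the frame of $\eta$ gives a balanced frame of $\xi|_{T'}$ with $w=h'$. Extend it by Lemma 6. Then $w_\xi:T\to R$ extends $h'$. The isomorphism (6) extends the given one, because both preserve frames and a frame supplies local coordinates and log generators.

**Semi-universality.** This last reduction is standard (compare [F2, Satz 5.2]), and we include the argument. Let $T_1\vee T_2$ be the germ with ring $\mathcal O_{T_1}\times_{\mathbb C}\mathcal O_{T_2}$. By flatness and (D2), the sheaves of a deformation over it are the fibre products of their two restrictions over $(\mathcal O_X,M_X)$. So isomorphisms over $T_1$ and $T_2$ glue.

Write $u\sim v$ if $u,v\in T_0R$ induce isomorphic deformations. Gluing over a wedge of two double points shows that $\sim$ respects linear combinations. Hence $u\sim v$ exactly when $u-v$ lies in the subspace $V=\{v:v\sim0\}$.

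Choose a pointed map $\lambda:R\to V$ whose derivative is the identity on $V$, and put $S=\lambda^{-1}(0)$. Then $T_0S$ is a complement to $V$, so the Kodaira–Spencer map of $\eta|_S$ is bijective.

To see that $\eta|_S$ is versal, take an extension problem with $h':T'\to S$, and first solve it by $h:T\to R$. Let $V_1$ be the first-order neighbourhood of $0$ in $V$, with its natural map $\iota:V_1\to R$. It is a wedge of double points, so $\iota^*\eta$ is trivial. Thus $h\vee\iota$ induces the restriction of $\xi\times V$ to $T\vee V_1\subset T\times V$.

By versality of $\eta$, this map and its isomorphism extend to $H:T\times V\to R$. The implicit function theorem gives a unique pointed solution $v(t)$ of $\lambda(H(t,v))=0$. By uniqueness, $v|_{T'}=0$. The map $t\mapsto H(t,v(t))$, with the induced isomorphism, solves the problem in $S$. ∎

## 7. Proof of Theorem B

Let $f_0:X'\to X''$ be a morphism of compact fine log spaces. We repeat the proof for $X=X'\sqcup X''$, with every deformation carrying an extension $f$ of $f_0$. Only the parameter needs to change.

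For $y_j\in X'$, choose $U_j$ so small that $f_0(U_j)$ lies in $K_b^\circ$ for $b\in A(f_0(y_j))$ and misses the other $C_b$. Also require, for these $b$, that $f_0^*\mu_b$ be a unit times $\mu^{p_{jb}}$ on $U_j$, for some $p_{jb}\in P_j$. Every frame then determines units $u_{jb}$ on $U_j$ by
$$f^*m_b=u_{jb}\,m^{p_{jb}}.$$
Append to $z$ the remainders $[u_{jb}]_{x_j}$, minus their common central values.

In Lemma 5, the $u_{jb}$ are now regular on $L_j^\circ$. So $f^*m_b\in\mathcal M_y$ for all $y\in X'$ and $b\in A(f_0(y))$. By the descriptions of the stalks in that lemma, $f^*$ preserves $\mathcal A$ and $\mathcal M$.

Proposition 4(b) was applied to $z$ twice, and it applies to the new components both times. In §5, the units belonging to $e^\gamma m$ lie in $\mathcal A^\xi(L_j)$. In §6, both $f^*m_b$ and $m^{p_{jb}}$ lie in $\mathcal M(U_j)$, so $u_{jb}$ is regular near $L_j$. By Lemma 1, $f^*$ defines a morphism over $R$. The rest of §6 is unchanged and gives a semi-universal deformation of $f_0$.

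For the last assertion we use the chart criterion and the fibrewise flatness criterion, as in [Ca, §2]. If $f_0$ is log flat (log smooth), it has near each point $y$ a chart $Q\subset P$ for which
$$X'\to X''\times_{\operatorname{Spec}\mathbb C[Q]}\operatorname{Spec}\mathbb C[P]$$
is flat (smooth).

In a deformation, the kernel of $M^{\rm gp}\to M_X^{\rm gp}$ has divisible stalks, by the exponential. So both charts lift. Their failure to commute with $f$ is a homomorphism from $Q^{\rm gp}$ to the kernel at $y$. It extends to $P^{\rm gp}$ by divisibility, and we remove it by adjusting the lift of $P$.

The displayed map therefore extends to the deformation. Its source is flat over the base, so it is flat at $y$ by the fibrewise criterion. In the smooth case its fibre is smooth at $y$, so the map is smooth there. These conditions are open, and properness completes the proof. ∎
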